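\documentclass[11pt,letterpaper,reqno]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Optimal growth in Stolarsky's problem]{The optimal growth in Stolarsky's problem on shifted Ahmes series}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Kova\v{c} and Tao disproved a conjecture of Stolarsky by constructing positive integers $a_1<a_2<\cdots$ such that $\sum_n 1/(a_n+t)$ is rational at every rational $t$ where it is defined. We determine how fast such a sequence can grow: it must satisfy $\log\log a_n=o(n)$, and it can exceed any prescribed function that obeys this restriction. We also characterize all possible asymptotics of $\log(a_1\cdots a_n)$. Our examples give a rational sum to every rational function over $\Q$ for which the series is defined and converges. For every sequence that violates the restriction, we show that all but finitely many of the shifted sums are transcendental. Finally, if only $d$ of the sums are required to be rational, then the exponent of the double exponential growth is at most $1+4/(d+1)$.
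\end{abstract}

\maketitle

\tableofcontents


\section{Introduction}

Let $a_1<a_2<\cdots$ be positive integers such that $\sum_n 1/a_n$ converges. Following the terminology of Erd\H{o}s and Straus \cite{ES64} for such series, we call $(a_n)$ an \emph{Ahmes sequence}. For a single series, the largest growth compatible with rationality is classical. The sum is irrational if $a_n^{1/2^n}\to\infty$, while Sylvester's sequence grows like $C^{2^n}$ and has reciprocal sum $1$; see \cite{ES64,E75}. Koizumi \cite{Koi26} has recently examined sequences at this critical rate, and Barreto, Kang, Kim, Kova\v{c}, and Zhang \cite{BKKKZ} found the critical rate for the series $\sum_n 1/(a_n\cdots a_{n+d-1})$.

This paper concerns the same question for the whole family of shifted series
\begin{equation}\label{eq:Phi}
\Phi(t):=\sum_{n=1}^{\infty}\frac{1}{a_n+t}.
\end{equation}
By a \emph{shift} we always mean a number $t\in\Q\setminus\{-a_n:n\in\N\}$. Stolarsky conjectured that $\Phi(t)$ is irrational for at least one positive integer $t$; see \cite[p.~64]{EG80} and \cite[Problem \#266]{EP}. Erd\H{o}s asked how fast $(a_n)$ can grow if two consecutive shifts give rational sums; see \cite[p.~104]{Erd88} and \cite[Problem \#265]{EP}.

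Kova\v{c} and Tao \cite{KT} made progress on both problems. For each $d$ they found a double exponentially growing sequence with $\Phi(0),\ldots,\Phi(d-1)\in\Q$. They also found a much slower sequence for which $\Phi(t)\in\Q$ for every shift $t$, which refutes the conjecture. An Ahmes sequence with the latter property will be called a \emph{Stolarsky sequence}. The only upper bound on the growth in \cite{KT} is the one coming from a single series. In particular, it was left open whether the two features can be combined, that is, whether a Stolarsky sequence can grow double exponentially.

We show that it cannot, and that every smaller rate of growth is possible. The construction refines the successive approximation scheme of \cite[Sections~7--8]{KT}. The main new ingredient is the matching obstruction, which comes from Hankel determinants formed from the tails of the series \eqref{eq:Phi}. All results on rationality have elementary proofs. The statements on algebraic values also use Schmidt's Subspace Theorem.

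\subsection{Notation}
Logarithms are natural and $\N=\{1,2,3,\ldots\}$. The relation $x_n\approx y_n$ means $x_n/y_n\to1$, and $x\ll y$ means $x=O(y)$. Implied constants may depend on the sequence, the shifts, and other fixed data, but not on the running index. A polynomial is \emph{multi-affine} if it has degree at most $1$ in each variable. For an Ahmes sequence $a=(a_n)$ we put
\[ P_n:=a_1a_2\cdots a_n,\qquad \lambda(a):=\limsup_{n\to\infty}\frac{\log a_{n+1}}{\log P_n}\in[0,\infty]. \]
Since $1+\lambda(a)=\limsup_n \log P_{n+1}/\log P_n$, we have
\begin{equation}\label{eq:lambdagrowth}
\limsup_{n\to\infty}\,(\log a_n)^{1/n}\le 1+\lambda(a).
\end{equation}
Also, $P_n\ge n!$ implies $n=o(\log P_n)$.


\section{Statements of the results}

\subsection{Infinitely many shifts}

\subsubsection{The optimal rate of growth}
The Stolarsky sequence built in the proof of \cite[Theorem~2.11]{KT} satisfies $\log\log a_n=O(\sqrt n)$, while the classical criterion only excludes growth beyond $C^{2^n}$. Our main result closes this gap.

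\begin{theorem}\label{thm:growth}
\leavevmode
\begin{enumerate}[\upshape(a)]
\item Every Stolarsky sequence satisfies
\[ \lim_{n\to\infty}\frac{\log\log a_n}{n}=0. \]
The same holds for every Ahmes sequence such that $\Phi(t)$ is algebraic for infinitely many shifts $t$.
\item If $F\colon\N\to[3,\infty)$ is any function with $\log\log F(n)=o(n)$, then there exists a Stolarsky sequence such that $a_n\ge F(n)$ for every $n\in\N$.
\end{enumerate}
\end{theorem}

Thus $a_n\ge\exp(\exp(n/\log\log n))$ is possible for all large $n$, but $a_n\ge\exp(\beta^n)$ with a fixed $\beta>1$ can hold for only finitely many $n$.

On the scale of $\log(a_1\cdots a_n)$ we can describe all possible asymptotics, without any assumption of regularity.

\begin{theorem}\label{thm:products}
For an Ahmes sequence $b=(b_n)$ the following are equivalent.
\begin{enumerate}[\upshape(i)]
\item $\lambda(b)=0$, i.e., $b_{n+1}=(b_1\cdots b_n)^{o(1)}$.
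\item There exists a Stolarsky sequence $(a_n)$ such that
\begin{equation}\label{eq:products}
\log(a_1\cdots a_n)\approx\log(b_1\cdots b_n).
\end{equation}
\item There exists an Ahmes sequence $(a_n)$ satisfying \eqref{eq:products} for which $\Phi(t)$ is algebraic for infinitely many shifts $t$.
\end{enumerate}
\end{theorem}

The theorem becomes false if \eqref{eq:products} is replaced by $a_n\approx b_n$; see Remark~\ref{rem:example}.

\subsubsection{Perturbations of a given sequence}
The existence statements above come from the following theorem, which also strengthens the conclusion of \cite[Theorem~2.11]{KT}.

\begin{theorem}\label{thm:perturb}
Let $(b_n)$ be an Ahmes sequence and let $(c_n)$ be a non-decreasing sequence of integers such that $1\le c_n\le b_n$ and
\begin{equation}\label{eq:perturbcond}
\lim_{n\to\infty}\frac{\log(b_n/b_{n-1})}{\log(1+c_n)}=0.
\end{equation}
Then there exists an Ahmes sequence $(a_n)$ with $b_n\le a_n\le b_n+c_n$ such that
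\[ \sum_{n=1}^{\infty}f(a_n)\in\Q \]
for every rational function $f\in\Q(x)$ that vanishes at infinity and has no pole at any $a_n$.
\end{theorem}

Such a sequence is a Stolarsky sequence, and all of its power sums $\sum_n a_n^{-s}$, $s\in\N$, are rational too. The choice $c_n=1$ is allowed whenever $b_{n+1}/b_n\to1$. For instance, one can have $a_n\in\{n^2,n^2+1\}$ for every $n$. The choice $c_n=\lfloor b_n^{1/2}\rfloor$ is allowed whenever $\log b_{n+1}/\log b_n\to1$. Together with Theorem~\ref{thm:growth}(a), this settles the question of termwise asymptotics for regularly growing sequences.

\begin{corollary}\label{cor:regular}
Let $(b_n)$ be an Ahmes sequence such that $\log b_{n+1}/\log b_n$ tends to a limit $\beta\in[1,\infty]$. A Stolarsky sequence with $a_n\approx b_n$ exists if and only if $\beta=1$.
\end{corollary}

Perturbation results for the single series $\sum_n1/a_n$ were given in \cite[Theorems~2.4 and~2.5]{KT}.

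\subsection{Finitely many shifts}

\subsubsection{Simultaneous rationality}
By \cite[Theorem~2.8 and Corollary~2.9]{KT} and their proof, the numbers $\Phi(0),\ldots,\Phi(d-1)$ can all be rational while $a_n^{1/\beta^n}\to\infty$, provided that
\begin{equation}\label{eq:KTrange}
1<\beta<\Bigl(\frac{2d+2}{2d+1}\Bigr)^{1/d}.
\end{equation}
This range shrinks to $1$ as $d\to\infty$. We show that no construction can avoid this.

\begin{theorem}\label{thm:rational}
Let $a=(a_n)$ be an Ahmes sequence such that $\Phi(t)$ is rational for $d\ge2$ different shifts $t$, and put $m:=\lfloor d/2\rfloor$. Then $\lambda(a)\le 2/m$. Moreover,
\[ \limsup_{n\to\infty}a_n^{1/\gamma^n}<\infty \]
holds in each of the following cases.
\begin{enumerate}[\upshape(a)]
\item $\gamma$ is the positive root of $\gamma+\gamma^2+\cdots+\gamma^m=2m$. This root is at most $1+4/(d+1)$.
\item $d\ge3$ and $\gamma=(\sqrt{21}-1)/2=1.791\ldots$.
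\item $a_n\ge2^n$ for all large $n$ and $\gamma=(d+1)^{1/d}$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:beta}
If $\Phi(t)$ is rational for $d\ge2$ different shifts and $a_n^{1/\beta^n}\to\infty$ for some $\beta>1$, then
\[ \beta<\min\Bigl\{(d+1)^{1/d},\ 1+\frac{4}{d+1}\Bigr\}. \]
\end{corollary}

For the two series in Erd\H{o}s's question this reads $\beta<\sqrt3$. We do not determine the optimal exponent for any fixed $d\ge2$. The range \eqref{eq:KTrange} has length of order $d^{-2}$, whereas our upper bound for $\beta-1$ has order $d^{-1}$.

\subsubsection{Transcendence}
When the growth is too fast for all the sums to be rational, they are transcendental apart from a bounded number of exceptions.

\begin{theorem}\label{thm:transc}
Let $a=(a_n)$ be an Ahmes sequence with $\lambda:=\lambda(a)\in(0,\infty]$. Then $\Phi(t)$ is transcendental for all shifts $t$, with at most
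\[ 1+\frac{8}{\lambda}+\frac{32}{\lambda^2} \]
exceptions.
\end{theorem}

By \eqref{eq:lambdagrowth}, we have $\lambda\ge\beta-1$ as soon as $a_n\ge\exp(\beta^n)$ for infinitely many $n$, and here $\beta>1$ may be arbitrarily close to $1$. The examples behind \eqref{eq:KTrange} show that the number of exceptions cannot be bounded independently of $\lambda$. For earlier applications of Roth's theorem and the Subspace Theorem to rapidly convergent series see, for instance, \cite{HR05,KM,Ngu}.


\section{Proof of Theorem \ref{thm:perturb} on perturbations}
\label{sec:perturb}

We use the scheme of Kova\v{c} and Tao \cite[Sections~7--8]{KT}: linearize the effect of a perturbation, correct $d$ sums at once by inverting a Vandermonde matrix, and let $d$ increase slowly. To run it under the weak assumption \eqref{eq:perturbcond}, we first have to locate the places where $(b_n)$ can be perturbed.

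A \emph{move at} $y$ replaces a term of the sequence that currently equals $y$ by $y+1$.

\begin{lemma}\label{lm:moves}
Under the assumptions of Theorem~\ref{thm:perturb}, for every $k\in\N$ there are a real number $x_k$, an integer $1\le M_k\le x_k$, and a list of $2M_k$ moves, with the following properties.
\begin{enumerate}[\upshape(i)]
\item The sequence $(M_k)$ is non-decreasing and unbounded, $x_k\ge2x_{k-1}$ for $k\ge2$, and $\log(x_k/x_{k-1})=o(\log M_k)$.
\item All moves of the $k$-th list are at points of $[x_k,x_k+x_k/M_k]$.
\item Different lists act on different terms. Performing an arbitrary initial segment of each list turns $(b_n)$ into a strictly increasing sequence $(a_n)$ with $b_n\le a_n\le b_n+c_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $B:=\{b_n:n\in\N\}$ and call $b\in B$ \emph{free} if $b+1\notin B$. As $\sum_n1/b_n$ converges, the set $B\cap[x,2x]$ has $o(x)$ elements. Let $N_1\in B$ be large, let $N_k$ be the least element of $B$ that is at least $4N_{k-1}$, and write $N_k=b_{n_k}$. We will choose $x_k\in[N_k,2N_k]$. Since $b_{n_k-1}<4N_{k-1}$, this gives
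\begin{equation}\label{eq:ratios}
2\le\frac{x_k}{x_{k-1}}\le\frac{8b_{n_k}}{b_{n_k-1}}.
\end{equation}

Suppose first that $(c_n)$ is bounded, so that $b_n/b_{n-1}\to1$. For fixed $\eta>0$ and large $x$, the interval $[x,(1+\eta)x]$ contains both an element of $B$ and an integer outside $B$. Hence $[x,(1+\eta)^2x]$ contains a free element. It follows that, for each fixed $M$ and all large $x$, the interval $[x,x+x/M]$ contains $2M$ free elements. Put $x_k:=N_k$ and let $M_k\le x_k$ increase to infinity so slowly that $[x_k,x_k+x_k/M_k]$ contains $2M_k$ free elements. The $k$-th list moves each of them once. The ratios in \eqref{eq:ratios} are bounded, so (i) holds.

Now suppose that $c_n\to\infty$, and put $M_k:=\lfloor c_{n_k}^{1/3}/2\rfloor$. Then $M_k\ge1$ if $N_1$ is large, and
\[ 8M_k^3\le c_{n_k}\le N_k. \]
Property (i) follows from \eqref{eq:ratios} and \eqref{eq:perturbcond}. Divide $[N_k,2N_k)$ into $M_k$ intervals of equal length. If one of them contains $2M_k$ free elements, let $x_k$ be its left endpoint and move each of these elements once.

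Otherwise $[N_k,2N_k)$ contains fewer than $2M_k^2$ free elements. It also contains at least $N_k/2$ integers outside $B$. As $N_k\in B$, each of these integers lies in a gap of $B$ that starts right after a free element of $[N_k,2N_k)$. Thus some free element $x_k\in[N_k,2N_k)$ is immediately followed by at least $N_k/(4M_k^2)\ge2M_k$ integers outside $B$. The $k$-th list moves this one term $2M_k$ times. This is consistent with (ii) and (iii), because $2M_k\le x_k/M_k$, $2M_k\le c_{n_k}$, and $(c_n)$ is non-decreasing.

In all cases only terms from $[N_k,2N_k]$ are moved by the $k$-th list, and a moved term stays below the next element of $B$. This gives the remaining claims in (iii).
\end{proof}

Let $\mathcal V$ be the $\Q$-vector space of all $f\in\Q(x)$ that vanish at infinity. It has a basis $f_1,f_2,\ldots$ such that
\begin{equation}\label{eq:basis}
f_i(x)=x^{-i}+O_i(x^{-i-1})\quad\text{as }x\to\infty.
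\end{equation}
Indeed, choose monic polynomials $1=Q_0,Q_1,Q_2,\ldots$ in $\Q[x]$, each dividing the next, such that every non-zero polynomial in $\Q[x]$ divides one of them. The functions $x^j/Q_l(x)$ with $l\ge1$ and $0\le j<\deg Q_l-\deg Q_{l-1}$ span $\mathcal V$, and each positive integer occurs exactly once among their orders of vanishing at infinity.

We give a rational function the value $0$ at its poles. This convention affects only finitely many terms of any series, and only by rational amounts. It is therefore enough to make $\sum_nf_i(a_n)$ rational for every $i$.

Given integers $h_k\in[-M_k,M_k]$, form $(a_n)$ by performing the first $M_k+h_k$ moves of the $k$-th list, for each $k$. Then
\begin{equation}\label{eq:sumdecomp}
\sum_{n=1}^{\infty}f_i(a_n)=\sigma_i+\sum_{k=1}^{\infty}E_{k,i}(h_k),
\end{equation}
where $\sigma_i$ is the value of the sum when all $h_k$ vanish, and $E_{k,i}(h)$ is the change caused by replacing $h_k=0$ with $h_k=h$. All series converge absolutely, as $|f_i(a_n)|\ll_i1/b_n$. By \eqref{eq:basis}, Lemma~\ref{lm:moves}(ii), and $M_k\le x_k$, a move at $y$ from the $k$-th list changes the sum by
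\[ f_i(y+1)-f_i(y)=-\frac{i}{y^{i+1}}+O_i\Bigl(\frac1{y^{i+2}}\Bigr)=-\frac{i}{x_k^{i+1}}+O_i\Bigl(\frac{1}{M_kx_k^{i+1}}\Bigr). \]
Hence there are constants $C_i$ such that
\begin{equation}\label{eq:linear}
\Bigl|E_{k,i}(h)+\frac{ih}{x_k^{i+1}}\Bigr|\le\frac{C_i}{x_k^{i+1}}\quad\text{for all }k\in\N\text{ and }|h|\le M_k.
\end{equation}
Put $D_d:=d\,(d+\max_{i\le d}C_i)$, which increases with $d$.

\begin{lemma}\label{lm:step}
For every $d\in\N$ there is an integer $k(d)>d$ with the following property. If $k\ge k(d)$ and real numbers $\theta_1,\ldots,\theta_d$ satisfy $|\theta_i|\le D_dx_{k-d}^{-i-1}$, then there are integers $h_l\in[-M_l,M_l]$, $k\le l<k+d$, such that
\[ \Bigl|\theta_i-\sum_{l=k}^{k+d-1}E_{l,i}(h_l)\Bigr|\le D_dx_k^{-i-1}\quad\text{for }1\le i\le d. \]
\end{lemma}

\begin{proof}
Put $\zeta_l:=x_{k-d}/x_l\in(0,1)$. The linear system $-i\sum_lg_lx_l^{-i-1}=\theta_i$ in real unknowns $g_k,\ldots,g_{k+d-1}$ can be written as
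\[ \sum_{l=k}^{k+d-1}g_l\zeta_l^2\cdot\zeta_l^{i-1}=-\frac{\theta_ix_{k-d}^{i+1}}{i},\qquad1\le i\le d. \]
This Vandermonde system has a unique solution, and its right hand sides are at most $D_d$ in absolute value. Fix $l$ and combine the equations using the coefficients of the polynomial $p(\zeta):=\prod_{j\ne l}(\zeta-\zeta_j)$, where $k\le j<k+d$. The absolute values of these coefficients add up to at most $2^{d-1}$, so $|g_l\zeta_l^2p(\zeta_l)|\le2^{d-1}D_d$. Also, $|\zeta_l-\zeta_j|\ge\zeta_l/2$ for $j\ne l$, and thus
\[ |g_l|\le4^{d-1}D_d\Bigl(\frac{x_l}{x_{k-d}}\Bigr)^{d+1}. \]
The quotient $x_l/x_{k-d}$ is a product of fewer than $2d$ ratios $x_j/x_{j-1}$ with $k-d<j\le l$. By Lemma~\ref{lm:moves}(i), it is $M_l^{o(1)}$ as $k\to\infty$. Therefore $|g_l|\le M_l$ for large $k$. Let $h_l$ be an integer nearest to $g_l$. By \eqref{eq:linear}, the resulting error in the $i$-th coordinate is at most $\sum_l(i+C_i)x_l^{-i-1}\le D_dx_k^{-i-1}$.
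\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:perturb}]
Enlarge $k(d)$ so that $D_dx_{k-d}^{-2}\le1/d$ for $k\ge k(d)$. We choose the integers $h_l$ and rational numbers $r_i$ recursively. Say that we are at \emph{stage} $(k,d)$ if $k\ge k(d)$, the numbers $h_1,\ldots,h_{k-1}$ and $r_1,\ldots,r_d$ have been chosen, and
\begin{equation}\label{eq:stage}
\Bigl|r_i-\sigma_i-\sum_{l<k}E_{l,i}(h_l)\Bigr|\le D_dx_{k-d}^{-i-1}\quad\text{for }1\le i\le d.
\end{equation}
We reach stage $(k(1),1)$ by taking $h_l=0$ for $l<k(1)$ and a rational $r_1$ close to $\sigma_1$.

Lemma~\ref{lm:step} leads from stage $(k,d)$ to stage $(k+d,d)$. Apply it repeatedly until $k\ge k(d+1)$. At that point the inequalities \eqref{eq:stage} for $i\le d$ remain true with $d+1$ in place of $d$ on the right hand side. By the density of $\Q$ we can choose $r_{d+1}$ so that the inequality for $i=d+1$ holds as well. This is stage $(k,d+1)$.

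The process continues indefinitely, with $k$ and $d$ tending to infinity. The right hand side of \eqref{eq:stage} is at most $1/d$, so \eqref{eq:sumdecomp} gives $\sum_nf_i(a_n)=r_i\in\Q$ for every $i$.
\end{proof}


\section{Proof of Theorem \ref{thm:rational} on simultaneous rationality}
\label{sec:rational}

Fix an Ahmes sequence $(a_n)$ and different shifts $t_1,\ldots,t_d$. For now we assume nothing about the values of $\Phi$. Consider the vectors of full sums, partial sums, and tails,
\[ \xi:=\bigl(\Phi(t_i)\bigr)_{i=1}^d,\qquad z_n:=\Bigl(\sum_{k=1}^n\frac1{a_k+t_i}\Bigr)_{i=1}^d,\qquad\rho_n:=\xi-z_n. \]
If $t_i=p/q$ with $p\in\Z$ and $q\in\N$, then the positive integer $q_{n,i}:=\prod_{k\le n}|qa_k+p|$ satisfies
\begin{equation}\label{eq:denominators}
q_{n,i}z_{n,i}\in\Z,\qquad q_{n,i}\le e^{O(n)}P_n=P_n^{1+o(1)}.
\end{equation}
Suppose that $\xi\in\Q^d$ and that $G$ is a fixed polynomial with rational coefficients and degree at most $\delta$ in each of the $d$ variables. Clearing denominators, we see that
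\begin{equation}\label{eq:Liouville}
G(\rho_n)\ne0\quad\Longrightarrow\quad|G(\rho_n)|\ge e^{-O(n)}P_n^{-\delta d}.
\end{equation}

For a multi-affine $G$ the exponent in \eqref{eq:Liouville} is linear in $d$. We will find a multi-affine $G$ that is positive at $\rho_n$ and is bounded there by a power of $1/a_{n+1}$ whose exponent is quadratic in $d$. It is a Hankel determinant of moments. Such determinants are an established tool in other irrationality problems; see \cite{Zud17} and, for discrete measures, \cite{FLSZ}.

Put $Q(x):=\prod_{i=1}^d(x+t_i)$ and define the linear forms
\[ \mu_j(y):=\sum_{i=1}^d\frac{(-t_i)^j}{Q'(-t_i)}\,y_i,\qquad j=0,1,2,\ldots, \]
where $0^0=1$. For $J\subseteq\{0,1,\ldots,d-1\}$ let
\[ H_J(y):=\det\bigl(\mu_{u+j}(y)\bigr)_{0\le u<|J|,\ j\in J},\qquad w(J):=\sum_{j\in J}(d-1-j)-\binom{|J|}{2}, \]
with $H_\emptyset:=1$. Part (a) of the next lemma will only be needed in Section~\ref{sec:transc}.

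\begin{lemma}\label{lm:Hankel}
\leavevmode
\begin{enumerate}[\upshape(a)]
\item The $2^d$ polynomials $H_J$ are linearly independent, and the average of $w(J)$ over all $J$ equals $d(d-1)/8$.
\item Each $H_J$ is multi-affine, has rational coefficients, and satisfies
\[ |H_J(\rho_n)|\ll a_{n+1}^{-w(J)}. \]
\item Let $d=2m$ and $H:=H_{\{0,1,\ldots,m-1\}}$. Then
\begin{equation}\label{eq:Heine}
H(\rho_n)=\sum_{n<k_1<\cdots<k_m}\frac{\prod_{u<v}(a_{k_v}-a_{k_u})^2}{Q(a_{k_1})\cdots Q(a_{k_m})},
\end{equation}
and $0<H(\rho_n)\ll a_{n+1}^{-m^2}$ for all large $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $s:=|J|$. The Cauchy--Binet formula gives
\[ H_J(y)=\sum_{\substack{I\subseteq\{1,\ldots,d\}\\|I|=s}}\det\bigl((-t_i)^u\bigr)_{i\in I,\,0\le u<s}\,\det\bigl((-t_i)^j\bigr)_{i\in I,\,j\in J}\,\prod_{i\in I}\frac{y_i}{Q'(-t_i)}. \]
So $H_J$ is multi-affine and homogeneous of degree $s$, with rational coefficients. The first determinant is non-zero and does not depend on $J$. The second determinants, indexed by the pairs $(I,J)$, form the $s$-th exterior power of an invertible $d\times d$ Vandermonde matrix, which is again invertible. This proves the linear independence. A given element belongs to half of all sets $J$, and a given pair to a quarter of them. Hence the average of $w(J)$ is $\frac12\binom d2-\frac14\binom d2=d(d-1)/8$.

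By the partial fraction decomposition of $x^j/Q(x)$,
\begin{equation}\label{eq:moments}
\mu_j(\rho_n)=\sum_{k>n}\frac{a_k^j}{Q(a_k)}\quad\text{for }0\le j\le d-1.
\end{equation}
The $a_k$ are distinct integers, so for $j\le d-2$ we obtain
\[ |\mu_j(\rho_n)|\ll\sum_{l\ge a_{n+1}}l^{j-d}\ll a_{n+1}^{-(d-1-j)}. \]
The bound $|\mu_j(\rho_n)|\ll a_{n+1}^{-(d-1-j)}$ also holds for $j\ge d-1$, simply because $(\rho_n)$ is bounded. Expanding the determinant now gives the estimate in (b).

In (c) only the moments \eqref{eq:moments} with $j\le2m-2$ occur. Formula \eqref{eq:Heine} follows by applying the Cauchy--Binet formula to their partial sums and passing to the limit. All of its terms are positive for large $n$. Finally, $w(\{0,\ldots,m-1\})=m(2m-1)-2\binom m2=m^2$.
\end{proof}

This is already enough for the bound on $\lambda(a)$. For the sharper exponents in (a) and (b) we need a lemma that applies even when the tails are dominated by long clusters of terms. Write
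\[ L_n:=\log a_n,\qquad S_n:=\log P_n,\qquad\tau_n:=\sum_{k\ge n}\frac1{a_k^2}\le\frac2{a_n}. \]

\begin{lemma}\label{lm:recursion}
Let $e_1,\ldots,e_m,W$ be positive numbers and let $\gamma>1$ satisfy $(\gamma-1)\sum_{v=1}^me_v\gamma^{v-1}=W$. If
\begin{equation}\label{eq:tauhyp}
\prod_{v=1}^m\tau_{n+v}^{e_v}\ge e^{-O(n)}P_n^{-2W}
\end{equation}
for all large $n$, then $S_n\ll\gamma^n$.
\end{lemma}

\begin{proof}
Throughout, $n$ is large. From \eqref{eq:tauhyp} and $\tau_{n+v}\le2/a_{n+1}$ we get $L_{n+1}\ll S_n$, and hence $S_{n+m}\ll S_n$. Define
\[ g_v:=\sum_{u=v+1}^me_u\gamma^{u-v-1}\quad(0\le v\le m),\qquad V_n:=g_0S_n+\sum_{v=1}^{m-1}g_vL_{n+v}. \]
The sequence $(V_n)$ is increasing and $S_n\ll V_n\ll S_n$. The identities $g_{v-1}-\gamma g_v=e_v$, $g_m=0$, and $(\gamma-1)g_0=W$ give
\begin{equation}\label{eq:Vstep}
V_{n+1}-\gamma V_n=\sum_{v=1}^me_vL_{n+v}-WS_n.
\end{equation}

Let $K$ be a large integer. If $a_{n+m+K}<a_{n+m}^2$, then
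\[ V_{n+K}\ll S_{n+K}\le S_n+2KL_{n+m}\ll KV_n, \]
with constants independent of $K$. We fix $K$ so large that this implies $V_{n+K}\le\gamma^KV_n$.

If instead $a_{n+m+K}\ge a_{n+m}^2$, then for $1\le v\le m$ we have
\[ \tau_{n+v}\le\frac{m+K}{a_{n+v}^2}+\frac{2}{a_{n+m+K}}\le\frac{m+K+2}{a_{n+v}^2}. \]
Now \eqref{eq:tauhyp} and \eqref{eq:Vstep} yield $V_{n+1}\le\gamma V_n+O(n)$.

In both cases there is $n'\in\{n+1,n+K\}$ such that
\[ \gamma^{-n'}V_{n'}\le\gamma^{-n}V_n+O(n\gamma^{-n}). \]
By iteration, $\gamma^{-n}V_n$ is bounded along a sequence of indices with gaps at most $K$. Since $(V_n)$ is increasing, it is bounded for all $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rational}]
First use $2m$ of the given shifts. By Lemma~\ref{lm:Hankel} and \eqref{eq:Liouville},
\[ e^{-O(n)}P_n^{-2m}\le H(\rho_n)\ll a_{n+1}^{-m^2}. \]
Since $n=o(\log P_n)$, this gives $\lambda(a)\le2/m$.

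(a) In \eqref{eq:Heine} the numerator is at most $\prod_va_{k_v}^{2(v-1)}$, while $Q(a_k)\gg a_k^{2m}$ and $k_v\ge n+v$. Therefore
\[ H(\rho_n)\ll\prod_{v=1}^m\sum_{k\ge n+v}a_k^{-2(m-v+1)}\le\prod_{v=1}^m\tau_{n+v}^{m-v+1}. \]
Lemma~\ref{lm:recursion} applies with $e_v=m-v+1$ and $W=m$, and its equation for $\gamma$ becomes $\sum_{l=1}^m(\gamma^l-1)=m$. Bernoulli's inequality gives $\gamma-1\le2/(m+1)\le4/(d+1)$.

For the other two parts, note that partial fractions provide, for each non-empty $I\subseteq\{1,\ldots,d\}$, a linear form $Y_I$ in the variables $y_i$, $i\in I$, with rational coefficients, such that
\[ Y_I(\rho_n)=\sum_{k>n}\prod_{i\in I}\frac1{a_k+t_i}. \]

(b) Use three shifts and the polynomial
\[ G:=Y_{\{1,2\}}Y_{\{1,3\}}Y_{\{2,3\}}-Y_{\{1,2,3\}}^2, \]
which has degree at most $2$ in each variable. Let $p_k,p'_k,p''_k$ be the terms of the series for $Y_{\{1,2\}},Y_{\{1,3\}},Y_{\{2,3\}}$. For large $k$ they are positive and $O(a_k^{-2})$, and for large $n$ we have
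\[ G(\rho_n)=\sum_{k>n}p_k\sum_{k>n}p'_k\sum_{k>n}p''_k-\Bigl(\sum_{k>n}\sqrt{p_kp'_kp''_k}\Bigr)^2. \]
By the Cauchy--Schwarz inequality the subtracted term is at most $\sum_{k>n}p_k\sum_{k>n}p'_kp''_k$, so $G(\rho_n)>0$. It is also at least $p_{n+1}p'_{n+1}p''_{n+1}$, so $G(\rho_n)\ll\tau_{n+1}^2\tau_{n+2}$. By \eqref{eq:Liouville}, Lemma~\ref{lm:recursion} applies with $(e_1,e_2)=(2,1)$ and $W=3$. The equation for $\gamma$ is $\gamma^2+\gamma=5$.

(c) Use all $d$ shifts. Inclusion--exclusion over the coincidences among the indices shows that
\[ \sum_{\substack{k_1,\ldots,k_d>n\\\text{distinct}}}\ \prod_{i=1}^d\frac1{a_{k_i}+t_i}=G(\rho_n),\qquad G:=\sum_{\pi}\prod_{I\in\pi}(-1)^{|I|-1}(|I|-1)!\,Y_I, \]
where $\pi$ runs over the partitions of $\{1,\ldots,d\}$. This $G$ is multi-affine, and $G(\rho_n)>0$ for large $n$. For large $l$ the growth assumption gives
\[ \sum_{k\ge l}\frac1{a_k}\le\sum_{k\ge1}\min\Bigl\{\frac1{a_l},\frac1{2^k}\Bigr\}\ll\frac{L_l}{a_l}. \]
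Hence $G(\rho_n)\ll\prod_{v=1}^dL_{n+v}/a_{n+v}$, and \eqref{eq:Liouville} yields
\[ S_{n+d}\le(d+1)S_n+O(n+\log S_{n+d}). \]
This first implies $S_{n+d}\ll S_n$, so that $\log S_n=O(n)$. It then reads $S_{n+d}\le(d+1)S_n+O(n)$, and iteration gives $S_n\ll(d+1)^{n/d}$.
\end{proof}


\section{Proof of Theorem \ref{thm:transc} on transcendence}
\label{sec:transc}

The degree of the field generated by $d$ algebraic values of $\Phi$ may grow quickly with $d$, so taking norms in \eqref{eq:Liouville} is not sufficient. We use the following theorem instead; see \cite[Chapter~VI]{Sch80}.

\begin{theorem}[Schmidt's Subspace Theorem]\label{thm:Schmidt}
Let $N\ge2$, let $\Lambda_1,\ldots,\Lambda_N$ be linearly independent linear forms in $N$ variables with real algebraic coefficients, and let $\eta>0$. Then the non-zero vectors $x\in\Z^N$ satisfying
\[ |\Lambda_1(x)\cdots\Lambda_N(x)|<\bigl(\max_l|x_l|\bigr)^{-\eta} \]
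lie in finitely many proper subspaces of $\Q^N$.
\end{theorem}

The exceptional subspaces correspond to polynomial relations among the partial sums $z_n$, which we cannot rule out. Instead, we consider the dimension $r$ of the variety defined by these relations and estimate it in two ways. The full family $(H_J)$ shows that $r$ is small, and the positivity of $H$ bounds the number of shifts in terms of $r$.

Suppose that $\Phi$ takes algebraic values at $d=2m\ge2$ different shifts, and keep the notation of Section~\ref{sec:rational}. Let $\K\subset\R$ be the number field generated by the coordinates of $\xi$. Fix $0<\varepsilon<\lambda$ and an infinite set $\mathcal N\subseteq\N$ such that
\begin{equation}\label{eq:jumps}
a_{n+1}\ge P_n^{\varepsilon}\quad\text{for }n\in\mathcal N.
\end{equation}
The ring $\Q[Z_1,\ldots,Z_d]$ is countable. By a diagonal argument we can thus shrink $\mathcal N$ so that each of its elements vanishes at $z_n$ either for all large $n\in\mathcal N$ or for only finitely many $n\in\mathcal N$.

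We identify two real sequences indexed by $\mathcal N$ if they agree for large $n$. Let $R$ be the ring of the sequences $(G(z_n))_{n\in\mathcal N}$ with $G\in\Q[Z_1,\ldots,Z_d]$. All of them are bounded. By the choice of $\mathcal N$, a non-zero element of $R$ has only finitely many zero terms, so $R$ is an integral domain. Let $r$ be its transcendence degree over $\Q$. We have $r\ge1$, because $(z_{n,1})$ is eventually strictly increasing.

For a $\Q$-subspace $U\subseteq R$ let $\K U$ denote its span over $\K$. The sequences in $R$ have rational terms. Expanding coefficients in a basis of $\K$ over $\Q$, we see that a $\Q$-basis of $U$ is also a $\K$-basis of $\K U$.

\begin{lemma}\label{lm:average}
Let $U\subseteq R$ be a $\Q$-subspace of dimension $N\ge2$ whose elements are represented by polynomials of degree at most $\delta_i$ in $Z_i$, for $1\le i\le d$. Suppose that $\K U$ has a basis $G_1,\ldots,G_N$ with $|G_l(n)|\ll a_{n+1}^{-w_l}$ for $n\in\mathcal N$, where $w_l\in\R$. Then
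\[ \frac{\varepsilon}{N}\sum_{l=1}^Nw_l\le\Delta:=\delta_1+\cdots+\delta_d. \]
\end{lemma}

\begin{proof}
Assume, to the contrary, that $\kappa:=\varepsilon\sum_lw_l-N\Delta>0$. Choose a basis $u_1,\ldots,u_N$ of $U$ represented by polynomials with integer coefficients and the stated degrees. Put $q_n:=\prod_iq_{n,i}^{\delta_i}$. By \eqref{eq:denominators}, for large $n\in\mathcal N$ the vector
\[ x_n:=q_n\bigl(u_1(n),\ldots,u_N(n)\bigr) \]
is a non-zero element of $\Z^N$ with coordinates of size at most $P_n^{\Delta+o(1)}$. Write $G_l=\Lambda_l(u_1,\ldots,u_N)$, where the $\Lambda_l$ are linearly independent linear forms over $\K$. By \eqref{eq:jumps},
\[ \prod_{l=1}^N|\Lambda_l(x_n)|=q_n^N\prod_{l=1}^N|G_l(n)|\le P_n^{-\kappa+o(1)}. \]
Theorem~\ref{thm:Schmidt}, with $\eta=\kappa/(\Delta+1)$, places $x_n$ in one proper subspace of $\Q^N$ for infinitely many $n\in\mathcal N$. Thus a non-trivial rational linear combination of $u_1,\ldots,u_N$ has infinitely many zero terms. It is then zero in $R$, which is a contradiction.
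\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:transc}]
We first bound $r$. Reorder the shifts so that the first $r$ coordinates of $(z_n)$ are algebraically independent elements of $R$. The multi-affine polynomials in these coordinates form a space $U\subseteq R$ of dimension $2^r$. Apply parts (a) and (b) of Lemma~\ref{lm:Hankel} to the shifts $t_1,\ldots,t_r$ only. Translations and sign changes of the variables preserve the space of multi-affine polynomials, so the sequences
\[ H_J(\xi_1-z_{n,1},\ldots,\xi_r-z_{n,r}),\qquad J\subseteq\{0,\ldots,r-1\}, \]
form a basis of $\K U$. Their exponents $w(J)$ have average $r(r-1)/8$. Lemma~\ref{lm:average} with $\Delta=r$ gives
\begin{equation}\label{eq:rsmall}
r\le1+\frac8\varepsilon.
\end{equation}

Next we use all $2m$ shifts, together with a filtration of the kind employed by Faltings and W\"ustholz \cite{FW94} and by Corvaja and Zannier \cite{CZ04}. Let $U_\delta\subseteq R$ be the space represented by polynomials of degree at most $\delta$ in each variable, and put $h(\delta):=\dim U_\delta$. The space $U_1$ contains $1$ and generates the algebra $R$, and $U_\delta$ is spanned by the products of $\delta$ elements of $U_1$. Thus $h$ is an affine Hilbert function of $R$. For large $\delta$ it therefore agrees with a polynomial of degree $r$, so that
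\begin{equation}\label{eq:Hilbert}
\lim_{\delta\to\infty}\frac{h(0)+h(1)+\cdots+h(\delta-1)}{\delta\,h(\delta)}=\frac1{r+1}.
\end{equation}

The sequence $G(n):=H(\xi-z_n)$ belongs to $\K U_1$. By Lemma~\ref{lm:Hankel}(c) it is eventually positive, so multiplication by $G$ is injective. Hence the spaces in the chain
\[ \K U_\delta\supseteq G\cdot\K U_{\delta-1}\supseteq G^2\cdot\K U_{\delta-2}\supseteq\cdots\supseteq G^\delta\cdot\K U_0 \]
have dimensions $h(\delta),h(\delta-1),\ldots,h(0)$. Each element of $G^j\cdot\K U_{\delta-j}$ is $O(a_{n+1}^{-jm^2})$. Choose a basis of $\K U_\delta$ that contains a basis of every space in the chain. Assign to each basis element the exponent $jm^2$, where $j$ is the largest index such that the element lies in $G^j\cdot\K U_{\delta-j}$. These exponents add up to $m^2\sum_{j=1}^{\delta}h(\delta-j)$. Lemma~\ref{lm:average} with $\Delta=2m\delta$ yields
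\[ \varepsilon m^2\,\frac{h(0)+\cdots+h(\delta-1)}{h(\delta)}\le2m\delta. \]
Letting $\delta\to\infty$ and using \eqref{eq:Hilbert} and \eqref{eq:rsmall}, we get
\[ m\le\frac{2(r+1)}{\varepsilon}\le\frac4\varepsilon+\frac{16}{\varepsilon^2}. \]
This holds for every $0<\varepsilon<\lambda$ and every $m$ for which there are $2m$ shifts with algebraic values. The number of such shifts is thus at most $2(4/\lambda+16/\lambda^2)+1$.
\end{proof}


\section{Proofs of Theorems \ref{thm:growth} and \ref{thm:products} on the optimal growth}

\begin{proof}[Proof of Theorem \ref{thm:growth}]
(a) If infinitely many shifts give rational sums, then Theorem~\ref{thm:rational} applies with every $d$, so $\lambda(a)=0$. If infinitely many shifts give algebraic sums, then $\lambda(a)=0$ by Theorem~\ref{thm:transc}. In both cases \eqref{eq:lambdagrowth} gives $\log\log a_n=o(n)$.

(b) For every $\eta>0$ choose $A_\eta\ge0$ such that $\log\log F(n)\le\eta n+A_\eta$ for all $n$, and put
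\[ \varphi(n):=\sqrt n+\inf_{\eta>0}(\eta n+A_\eta). \]
The function $\varphi$ is increasing, concave, and $o(n)$, so $\varphi(n+1)-\varphi(n)\to0$. Therefore
\[ b_n:=\bigl\lceil\exp(\exp\varphi(n))\bigr\rceil+n \]
is an Ahmes sequence with $b_n\ge F(n)$ and $\log b_{n+1}/\log b_n\to1$. Apply Theorem~\ref{thm:perturb} with $c_n=\lfloor b_n^{1/2}\rfloor$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:products}]
Clearly (ii) implies (iii). If (iii) holds, then $\lambda(a)=0$ by Theorem~\ref{thm:transc}. This means that $\log P_{n+1}/\log P_n\to1$, a property that passes to $(b_n)$ by \eqref{eq:products}. Hence (iii) implies (i).

Now assume (i). We spread each jump of $(b_n)$ over the preceding indices, so that Theorem~\ref{thm:perturb} becomes applicable. Put $\ell_0:=0$ and
\[ \ell_n:=\log(2b_n),\qquad T_n:=\sum_{k=1}^n\ell_k,\qquad\eta_n:=\sup_{k\ge n}\Bigl(\frac{\ell_k}{T_k}\Bigr)^{1/3},\qquad\psi(n):=\sum_{k=1}^{n-1}\eta_k. \]
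Then $T_n\approx\log(b_1\cdots b_n)$. By (i), the non-increasing sequence $\eta_n\in(0,1]$ tends to $0$. Define
\[ \ell'_n:=\sum_{i=1}^\infty(\ell_i-\ell_{i-1})\min\bigl\{1,e^{\psi(n)-\psi(i)}\bigr\}=\ell_n+\sum_{i>n}(\ell_i-\ell_{i-1})e^{\psi(n)-\psi(i)}. \]
Termwise comparison shows that
\begin{equation}\label{eq:smooth}
\ell_n\le\ell'_n\le\ell'_{n+1}\le e^{\eta_n}\ell'_n.
\end{equation}

For large $k$ we have $T_{k+1}/T_k\le(1-\eta_k^3)^{-1}\le e^{\eta_k/2}$. Hence, for large $n$ and $i>n$,
\[ \ell_i\le\eta_i^3T_i\le\eta_n^2\,\eta_{i-1}T_n\,e^{(\psi(i)-\psi(n))/2}. \]
Consequently,
\[ \ell'_n\le\eta_n^3T_n+\eta_n^2T_n\sum_{i>n}\eta_{i-1}e^{-(\psi(i)-\psi(n))/2}\le3\eta_n^2T_n, \]
where we used $\eta_{i-1}=\psi(i)-\psi(i-1)$ to bound the last sum by $\int_0^\infty e^{-s/2}\,ds=2$. In particular, all $\ell'_n$ are finite.

Since $\psi(k+1)-\psi(k)\ge\eta_n$ for $k<n$, summing a geometric series gives
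\[ \sum_{k\le\min\{n,i\}}e^{\psi(k)-\psi(i)}\le\frac{\min\{1,e^{\psi(n)-\psi(i)}\}}{1-e^{-\eta_n}}\le\frac2{\eta_n}\min\bigl\{1,e^{\psi(n)-\psi(i)}\bigr\}. \]
Multiplying by $\ell_i-\ell_{i-1}$ and summing over $i$, we obtain for large $n$
\[ 0\le\sum_{k=1}^n(\ell'_k-\ell_k)\le\frac{2\ell'_n}{\eta_n}\le6\eta_nT_n=o(T_n). \]

Finally, set $b'_n:=\lceil\exp\ell'_n\rceil+n$. This is an Ahmes sequence, and $\log b'_n=\ell'_n+O(1)$ because $\exp\ell'_n\ge n$. By \eqref{eq:smooth} we have $\log b'_{n+1}/\log b'_n\to1$. Theorem~\ref{thm:perturb}, applied to $(b'_n)$ with $c_n=\lfloor(b'_n)^{1/2}\rfloor$, gives a Stolarsky sequence with $a_n\approx b'_n$. It satisfies
\[ \log(a_1\cdots a_n)=\sum_{k=1}^n\ell'_k+O(n)\approx T_n\approx\log(b_1\cdots b_n), \]
which proves (ii).
\end{proof}

\begin{remark}\label{rem:example}
The condition $\lambda(b)=0$ does not guarantee a Stolarsky sequence with $a_n\approx b_n$. Let $N_1:=10$ and $N_{j+1}:=\lfloor\exp(N_j\sqrt{\log N_j})\rfloor$, and let $(b_n)$ enumerate the integers in $\bigcup_j[N_j,N_j+N_j/j^2]$. This is an Ahmes sequence. The logarithms of the terms in the $j$-th interval add up to at least $j^{-2}N_j\log N_j$, which is of larger order than $\log N_{j+1}$, so $\lambda(b)=0$.

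Suppose that $(a_n)$ is an Ahmes sequence with $a_n\approx b_n$ and $\Phi(0)-\Phi(1)\in\Q$. Let $b_n$ be the last term in the $j$-th interval, with $j$ large. The denominator of the positive rational number $\sum_{k>n}1/(a_k(a_k+1))$ divides a fixed multiple of $\operatorname{lcm}(1,2,\ldots,3N_j)=e^{O(N_j)}$. On the other hand, this number is at most $1/a_{n+1}\approx1/N_{j+1}$, which is a contradiction.
\end{remark}


\end{document}
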